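# Intertwining operators at finite level, without universal modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that his finite-level bimodules $A^N(W_1)$ compute the intertwining operators of type $\binom{W_3}{W_1W_2}$ when $W_2$ and $W_3'$ are universal modules. We replace universality by a non-resonance condition on the classical Frenkel–Zhu bimodule. For any vertex operator algebra, any $C_1$-cofinite $W_1$, and any grading-restricted $W_2,W_3$ of finite length, Huang's map is then an isomorphism from an explicit level onward. The bound on the level is sharp. We also describe the ideal defining Huang's algebra without reference to modules.

## 1. Known results and new results

Let $V$ be any vertex operator algebra over $\mathbb C$. Unless qualified, *module* means lower-bounded generalized module. Intertwining operators may be logarithmic.

Every module is a direct sum of modules with weights in a single coset of $\mathbb Z$. As in the proofs in [H], we treat one coset at a time. Thus $W_1$ is arbitrary, and for $i=2,3$,
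$$W_i=\bigoplus_{n\in\mathbb N}W_i(n),\qquad W_i(0)\ne0,$$
where the *level* $W_i(n)$ has generalized weight $h_i+n$. We assume

**(J)** $L(0)-h_3-n$ is nilpotent on $W_3(n)$ for each $n$.

This is automatic if $W_3$ is grading-restricted, and it follows from Huang's hypotheses (Remark 4.3).

Write $\mathcal V(W_2,W_3)$ for the space of intertwining operators of type $\binom{W_3}{W_1W_2}$. Restriction to levels $\le N$ gives Huang's map
$$\rho^N:\mathcal V(W_2,W_3)\to\mathcal H^N(W_2,W_3):=\operatorname{Hom}_{A^N(V)}\big(A^N(W_1)\otimes_{A^N(V)}W_2^{\le N},\,W_3^{\le N}\big).$$

### Previous results

Frenkel and Zhu [FZ] stated the case $N=0$ for irreducible modules. Li [L1] showed that it fails in general, and proved it when $W_2$ and $W_3'$ are generalized Verma modules. See [Liu, GLZ] for other proofs and a twisted version, and [HY] for higher Zhu algebras.

The strongest general finite-level result I know is [H, Theorem 6.7]: *$\rho^N$ is an isomorphism if $W_2$ and $W_3'$ are the universal modules generated by their levels $\le N$.* It is applied to $C_2$-cofinite $V$ in [H2]. Its hypothesis can fail for every $N$, even for irreducible modules (Theorem 3(c)).

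Huang's theorem for $N=\infty$ [H, Theorem 5.5] has been extended to twisted modules by Xu [X]. Related representability theorems are in [L2, GY]. These results involve all levels. We do not treat twisted modules.

### New results

For homogeneous $v\in V$ put $v[n]=v_{\operatorname{wt}v+n-1}$, and extend linearly in $v$. This mode lowers weights by $n$. Define
$$\operatorname{Gen}_lW_2=W_2(l)\Big/\sum_{v,\ n>0}v[-n]W_2(l-n),\qquad \operatorname{Sing}_kW_3=\{w\in W_3(k):v[n]w=0\ \ \forall v,\ \forall n>0\}.$$
Let $\operatorname{Gen}W_2$ and $\operatorname{Sing}W_3$ be the direct sums over all levels. They are modules for Zhu's algebra $A(V)$. For irreducible modules they are just the lowest weight spaces.

With $A(W_1)$ the Frenkel–Zhu bimodule, form the $A(V)$-modules
$$E_3=A(W_1)\otimes_{A(V)}\operatorname{Gen}W_2,\qquad E_2=\operatorname{Hom}_{A(V)}(A(W_1),\operatorname{Sing}W_3).$$
Call an integer $n\ge1$ **resonant** if $[\omega]-h_3-n$ is not surjective on $E_3$, or $[\omega]-h_2-n$ is not injective on $E_2$. In finite dimensions this says that $h_i+n$ is an eigenvalue of $[\omega]$ on $E_i$, for $i=2$ or $3$.

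Recall that $C_1(W)=\operatorname{span}\{v_{-1}w:\operatorname{wt}v>0,\ w\in W\}$.

**Theorem 1.**

(a) *Suppose that every $n>N$ is non-resonant and satisfies $\operatorname{Gen}_nW_2=\operatorname{Sing}_nW_3=0$. Then $\rho^N$ is an isomorphism.*

(b) *Suppose $d=\dim W_1/C_1(W_1)<\infty$, and that $W_2$ and $W_3'$ are grading-restricted and finitely generated. Then*
$$\dim E_3\le d\dim\operatorname{Gen}W_2<\infty,\qquad \dim E_2\le d\dim\operatorname{Sing}W_3<\infty,$$
*and $\rho^N$ is an isomorphism for every $N\ge N_0$, where*
$$N_0=\max\{n: n\text{ is resonant, or }\operatorname{Gen}_nW_2\neq0,\text{ or }\operatorname{Sing}_nW_3\ne0\}<\infty.$$

(c) *If in (b) only one of $W_2,W_3'$ is assumed finitely generated, $\rho^N$ is still an isomorphism for all sufficiently large $N$.*

For irreducible $W_2,W_3$, the level $N_0$ is read off from two finite matrices built from level-zero data. No knowledge of the null vectors of $W_2$ or $W_3$ is needed to find it. If there is no resonance, the original Frenkel–Zhu formula holds. Part (c) gives no explicit level.

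Theorem 1 comes from a general bound on the failure of $\rho^N$. Put
$$\operatorname{FZ}(M,M')=\operatorname{Hom}_{A(V)}(A(W_1)\otimes_{A(V)}M,M').$$
In §3 we define $A(V)$-modules $\operatorname{Rel}_nW_2$, the new relations of $W_2$ at level $n$, and their dual analogues $\operatorname{Corel}_nW_3$. Dimensions below lie in $\mathbb N\cup\{\infty\}$.

**Theorem 2.**

(a) *For every $N$,*
$$\dim\ker\rho^N\le\sum_{\max(k,l)>N}\dim\operatorname{FZ}(\operatorname{Gen}_lW_2,\operatorname{Sing}_kW_3).$$

(b) *If $\operatorname{Gen}_nW_2=\operatorname{Sing}_nW_3=0$ for all $n>N$, then $\rho^N$ is injective and*
$$\dim\operatorname{coker}\rho^N\le\sum_{n>N}\Big(\dim\operatorname{FZ}(\operatorname{Gen}W_2,\operatorname{Corel}_nW_3)+\dim\operatorname{FZ}(\operatorname{Rel}_nW_2,\operatorname{Sing}W_3)\Big).$$

Huang's theorem is the special case in which $\operatorname{Rel}_nW_2$ and $\operatorname{Corel}_nW_3$ themselves vanish for $n>N$ (Remark 4.3).

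**Theorem 3.** *There are a Virasoro vertex operator algebra and a fixed irreducible $C_1$-cofinite $W_1$ for which (a) and (b) hold.*

(a) *For every $s\ge1$ there are irreducible $W_2,W_3$ with $N_0=s$ such that $\rho^N$ is an isomorphism if and only if $N\ge s$.*

(b) *There are irreducible pairs $W_2,W_3$ with nonzero fusion rule and $N_0=0$ for which Huang's hypothesis requires arbitrarily large $N$.*

(c) *For another $V$ there are irreducible grading-restricted $W_2,W_3$ and a module $W_1$ such that no $\rho^N$ is surjective. So $C_1$-cofiniteness cannot be omitted from Theorem 1(b),(c), and this pair satisfies Huang's hypothesis for no $N$.*

Huang defines $A^N(W_1)$ by quotienting out the common kernel of all intertwining operators. Proposition 3.2 shows that $\mathcal H^N$ is nevertheless the solution space of explicit linear equations. Theorem 4, in §6, describes the ideal $Q^\infty(V)$ itself. Addabbo [A] recently disproved Huang's conjectured description of that ideal and noted that no explicit one was known.

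**Credit for methods.** The bimodule of §2 is a form of Li's regular representation [L2, L3]; we give a proof in our conventions. The dimension estimate in Theorem 1(b) is the standard argument going back to Nahm [N]. A non-resonance condition of the same kind, coming from the KZ equations, appears in McRae's work on generalized Verma modules for affine Lie algebras [Mc]; see also [MY].

## 2. An explicit bimodule

A *graded module* is a weak $V$-module $X=\bigoplus_{k\in\mathbb N}X(k)$ with $v[n]X(k)\subset X(k-n)$. We allow $X(0)=0$. Any object with a negative level index is zero.

Let $\mathsf U$ be the algebra generated by orthogonal idempotents $e_k$ ($k\in\mathbb N$) and elements $v_{kl}=e_kv_{kl}e_l$, linear in $v\in V$. Its relations say that the formal sums $v[n]=\sum_kv_{k,k+n}$ satisfy $\mathbf 1[n]=\delta_{n,0}$ and the component form of the Jacobi identity. Each relation becomes a finite sum on multiplying by an $e_l$.

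Graded modules are exactly the left $\mathsf U$-modules $X$ with $X=\bigoplus e_kX$. We use three standard facts.

- $\mathsf U_{kl}:=e_k\mathsf Ue_l$ equals $\{v_{kl}:v\in V\}$. Indeed, a cyclic weak module, here $\mathsf Ue_l$, is spanned by single modes applied to its generator [LL, Proposition 4.5.6].
- If $X(j)=0$ for $j<k$, then $X(k)$ is an $A(V)$-module via $v\mapsto v[0]$ [Z, DLM].
- The operator $\zeta$, equal to $L(0)-k$ in degree $k$, commutes with all modes.

Let $R=\mathbb C[z,z^{-1},(z-1)^{-1}]$. Write the expansions of $f\in R$ at $0$ and $\infty$ as
$$\sum_{n\ge\operatorname{ord}f}f^0_nz^n\qquad\text{and}\qquad\sum_{n\le\deg f}f_n^\infty z^n.$$
For any $k,l,n$ there are $f,g\in R$ with
$$f=z^n+O(z^{-k-1})\text{ at }\infty,\ \ \operatorname{ord}f>l;\qquad g=-z^n+O(z^{l+1})\text{ at }0,\ \ \deg g<-k.\tag{1}$$
For $f$, multiply $z^{l+1}$ by a long enough truncation of the expansion of $z^{n-l-1}$ in descending powers of $z-1$. The substitution $z\mapsto1/z$ gives the existence of $g$.

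Put $W=W_1$. For homogeneous $v$ and $f\in R$, define an operator on $W$ by
$$v\langle f\rangle=\operatorname{Res}_t\,(1+t)^{\operatorname{wt}v-1}f(1+t)\,Y(v,t).$$
Let
$$O_{kl}(W)=\operatorname{span}\{v\langle f\rangle w:\deg f<-k,\ \operatorname{ord}f>l\},\qquad B_{kl}=W/O_{kl}(W).$$
The functions $f$ occurring here are spanned by $z^{l+1}(z-1)^{-j}$ with $j\ge k+l+2$. Write $[w]_{kl}$ for the class of $w$ in $B_{kl}$.

We have $B_{00}=A(W)$. Its left and right Frenkel–Zhu actions are $v\langle z/(z-1)\rangle$ and $v\langle1/(z-1)\rangle$ [FZ].

**Proposition 2.1.** *$B=\bigoplus_{k,l}B_{kl}$ is a $\mathsf U$-bimodule, with $e_kBe_l=B_{kl}$ and*
$$[v\langle f\rangle w]_{kl}=\sum_nf_n^\infty\,v[n]\,[w]_{k+n,l}-\sum_nf_n^0\,[w]_{k,l-n}\,v[n].\tag{2}$$

*Proof.* **Step 1: functionals.** Let $D$ consist of the $\alpha\in W^*$ with the following property. For each $v$ there is $p\in\mathbb N$ such that, for all $w$, the series $z^p\alpha(Y(v,z-1)w)$ is a Laurent polynomial in $z-1$ of degree at most $2p$.

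For $\alpha\in D$, the series $\alpha(Y(v,z-1)w)$ is the expansion at $z=1$ of some $F_\alpha(v,w;z)\in R$. Define functionals $v_n\alpha$ and $\alpha v_n$ by writing the expansions of $F_\alpha(v,w;z)$ as
$$\sum_n(v_n\alpha)(w)z^{-n-1}\ \text{ at }0,\qquad\sum_n(\alpha v_n)(w)z^{-n-1}\ \text{ at }\infty.$$
The residue theorem for $z^{\operatorname{wt}v-1}fF_\alpha\,dz$ gives
$$\alpha(v\langle f\rangle w)=\sum_nf^\infty_n(\alpha v[n])(w)-\sum_nf_n^0(v[n]\alpha)(w).\tag{3}$$

Let $D_{kl}=B_{kl}^*\subset W^*$. If $\alpha\in D_{kl}$, testing against $f=z^{l+1}(z-1)^{-j}$ shows that $z^{\operatorname{wt}v+l}\alpha(Y(v,z-1)w)$ is a Laurent polynomial in $z-1$ of degree at most $k+l$. This gives the inclusion $\subset$ in
$$D_{kl}=\{\alpha\in D:\ \alpha v[n]=0\text{ for }n<-k,\ \ v[n]\alpha=0\text{ for }n>l,\ \text{for all }v\}.\tag{4}$$
The other inclusion follows from (3).

**Step 2: two-point functions.** Fix $\alpha\in D$ and homogeneous $u,v$. Choose one $p$ that works for both, and $q\in\mathbb N$ with $x^qY(u,x)v\in V[[x]]$. With $t_i=z_i-1$, put
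$$P=(z_1-z_2)^qz_1^pz_2^p\,\alpha(Y(u,t_1)Y(v,t_2)w).$$
The powers of $t_2$ in $P$ are bounded below, and those of $t_1$ are at most $2p+q$. By locality the same holds with $t_1,t_2$ exchanged. So $P$ is a Laurent polynomial in $t_1,t_2$. Define the rational function
$$G=P\big/\big((z_1-z_2)^qz_1^pz_2^p\big).$$
By locality, the opposite order of the two vertex operators gives the same $G$.

Expand each $t_2$-coefficient of $P$ at $z_1=0$. This gives
$$P=(z_1-z_2)^qz_1^pz_2^p\sum_m(u_m\alpha)(Y(v,t_2)w)\,z_1^{-m-1}$$
in $\mathbb C[[z_1,t_2]][z_1^{-1},t_2^{-1}]$, a ring in which the prefactor is invertible.

Hence $(u_m\alpha)(Y(v,t_2)w)$ is the expansion at $z_2=1$ of the coefficient of $z_1^{-m-1}$ in the expansion of $G$ at $z_1=0$. That coefficient lies in $R$, and its pole orders at $0$ and $\infty$ are bounded in terms of $m,p,q$ alone. So $u_m\alpha\in D$, and the coefficient is $F_{u_m\alpha}(v,w;z_2)$. The same argument in $\mathbb C[[z_1^{-1},t_2]][z_1,t_2^{-1}]$ applies to $\alpha u_m$.

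**Step 3: relations.** By Step 2, applying two vertex operators to $\alpha$ and evaluating at $w$ gives an iterated expansion of $G$.

- Two operators on the left give the two iterated expansions at $(0,0)$.
- Two operators on the right give the two iterated expansions at $(\infty,\infty)$.

In both cases the operator written further left has the larger variable. At $(\infty,0)$ the two iterated expansions agree, so the left and right operators commute.

In $W$ we have the associativity formula
$$x^qY(Y(u,x)v,t_2)w=\big((t_1-t_2)^qY(u,t_1)Y(v,t_2)w\big)\big|_{t_1=t_2+x}.$$
It gives $F_\alpha(Y(u,x)v,w;z_2)=G(z_2+x,z_2)$ in $R((x))$.

Expanding $P$ at $(0,0)$, or at $(\infty,\infty)$, writes $G$ as a formal sum of homogeneous elements of $\mathbb C[z_1^{\pm1},z_2^{\pm1},(z_1-z_2)^{-1}]$, one in each degree. The three expansions of each such element satisfy the delta-function identity [FHL, Proposition 3.1.1]. Therefore the left operators satisfy the Jacobi identity, and so do the right operators. The vacuum acts as the identity, since $F_\alpha(\mathbf 1,w;z)=\alpha(w)$.

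The three expansions of a homogeneous component vanish simultaneously. So if $a[s]\alpha=0$ for all $a\in V$, then $u[m]v[n]\alpha=0$ whenever $m+n=s$. The same holds on the right. By (4),
$$v[n]D_{kl}\subset D_{k,l-n},\qquad D_{kl}\,v[n]\subset D_{k+n,l}.$$

**Step 4: transposition.** Take $f,g$ as in (1) and $\alpha\in D_{kl}$. By (3) and (4),
$$\alpha(v\langle f\rangle w)=(\alpha v[n])(w),\qquad\alpha(v\langle g\rangle w)=(v[n]\alpha)(w).$$
Hence $v\langle f\rangle$ induces a map $B_{k+n,l}\to B_{kl}$, and $v\langle g\rangle$ induces a map $B_{k,l-n}\to B_{kl}$. Take these as the left and right actions of $v[n]$. Since $D_{kl}$ separates the points of $B_{kl}$, Step 3 gives the bimodule axioms and (3) gives (2). ∎

## 3. Truncated intertwining operators

Let $X,Z$ be graded modules and $a,b\in\mathbb N\cup\{\infty\}$. Define $H_{a,b}(X,Z)$ to be the space of families of linear maps
$$\varphi_{kl}:W\to\operatorname{Hom}(X(l),Z(k))\qquad(k\le a,\ l\le b)$$
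satisfying
$$\varphi_{kl}(v\langle f\rangle w)=\sum_nf_n^\infty\,v[n]\,\varphi_{k+n,l}(w)-\sum_nf_n^0\,\varphi_{k,l-n}(w)\,v[n]\tag{5}$$
whenever $k+\deg f\le a$ and $l-\operatorname{ord}f\le b$. Each equation involves finitely many of the maps $\varphi_{kl}$, so $H_{\infty,\infty}=\varprojlim H_{n,n}$. Also $H_{0,0}(X,Z)=\operatorname{FZ}(X(0),Z(0))$.

The assignment $\varphi^{\mathcal Y}_{kl}(w)=e_k\mathcal Y(w,1)e_l$, with $\log1=0$, identifies
$$\mathcal V(W_2,W_3)=H_{\infty,\infty}(W_2,W_3).\tag{6}$$
This is the usual correspondence between intertwining operators and $P(1)$-intertwining maps [HLZ, Proposition 4.8]. It needs neither grading restrictions nor (J); see also the proof of [H, Theorem 5.5].

Indeed, (5) is the Jacobi identity at $x_2=1$. Conversely, given $\varphi=\sum\varphi_{kl}$, put $\mathcal Y(w,x)=x^{L(0)}\varphi(x^{-L(0)}w)x^{-L(0)}$. Conjugating (5) gives the full Jacobi identity. The case $v=\omega$, $f=1$ gives the $L(-1)$-derivative property.

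Put $\varepsilon_a=\sum_{k\le a}e_k$ and $\mathsf U^a=\varepsilon_a\mathsf U\varepsilon_a$, with $\mathsf U^\infty=\mathsf U$.

**Lemma 3.1.** $H_{a,b}(X,Z)=\operatorname{Hom}_{\mathsf U^a}(\varepsilon_aB\varepsilon_b\otimes_{\mathsf U^b}\varepsilon_bX,\ \varepsilon_aZ)$.

*Proof.* By (2), every homomorphism satisfies (5). Conversely, (5) with $\deg f<-k$ and $\operatorname{ord}f>l$ shows that $\varphi_{kl}$ kills $O_{kl}(W)$. With the functions in (1), it shows that $\varphi$ respects the left action of $v_{ij}$ for $i,j\le a$, and the right action for $i,j\le b$. These elements span $\mathsf U^a$ and $\mathsf U^b$. ∎

The functor $X\mapsto\varepsilon_NX$ has the usual left and right adjoints. They give graded modules
$$P_NX=\mathsf U\varepsilon_N\otimes_{\mathsf U^N}\varepsilon_NX,\qquad I_NZ=\bigoplus_k\operatorname{Hom}_{\mathsf U^N}(\varepsilon_N\mathsf Ue_k,\varepsilon_NZ).$$
The natural maps $P_NX\to X$ and $Z\to I_NZ$ are bijective in degrees $\le N$. By Lemma 3.1 and adjunction, restriction gives isomorphisms
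$$H_{a,b}(X,I_NZ)\cong H_{N,b}(X,Z)\quad(a\ge N),\qquad H_{a,b}(P_NX,Z)\cong H_{a,N}(X,Z)\quad(b\ge N).\tag{7}$$

For $n\ge1$ define $\operatorname{Rel}_nX$ and $\operatorname{Corel}_nZ$ by the exact sequences
$$\begin{aligned}&0\to\operatorname{Rel}_nX\to(P_{n-1}X)(n)\to X(n)\to\operatorname{Gen}_nX\to0,\\&0\to\operatorname{Sing}_nZ\to Z(n)\to(I_{n-1}Z)(n)\to\operatorname{Corel}_nZ\to0.\end{aligned}\tag{8}$$
Each of the four outer terms is the degree $n$ part of a graded module that vanishes in lower degrees. So each is an $A(V)$-module.

Because $\zeta$ is central, its actions on $P_NX$ and $I_NZ$ are induced from those on $\varepsilon_NX$ and $\varepsilon_NZ$. Using (J), we obtain
$$\zeta-h_2\text{ is locally nilpotent on }P_NW_2,\qquad\zeta-h_3\text{ is nilpotent on }I_NW_3.\tag{9}$$
So both are modules whose degrees equal their levels. The module $P_NW_2$ is Huang's universal module, since it has the same generators and relations.

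We now recall Huang's definitions [H, Remark 3.4 and §4]. Let $Q_{kl}(W)=\bigcap_{\mathcal Y}\ker\varphi^{\mathcal Y}_{kl}$, the intersection over all intertwining operators with first argument in $W$. Then
$$A^N(W)=\bigoplus_{k,l\le N}W/Q_{kl}(W).$$
For the algebra $A^N(V)$, the space $Q_{kl}(V)$ consists of the $v$ such that $v[l-k]$ kills level $l$ of every module.

Huang's products $\diamond$ are compatible with every $\varphi^{\mathcal Y}$ [H, Proposition 4.1], and so are ours. Hence $A^N(V)$ is a quotient algebra of $\mathsf U^N$, and $A^N(W)$ is a quotient bimodule of $\varepsilon_NB\varepsilon_N$.

**Proposition 3.2.** $\mathcal H^N(W_2,W_3)=H_{N,N}(W_2,W_3)\cong\mathcal V(P_NW_2,I_NW_3)$. *Under (6), $\rho^N$ is the restriction map $H_{\infty,\infty}\to H_{N,N}$.*

*Proof.* By Lemma 3.1, $\mathcal H^N$ consists of the $\varphi\in H_{N,N}$ with $\varphi_{kl}(Q_{kl}(W))=0$ for all $k,l\le N$. By (6), (7) and (9), every $\varphi\in H_{N,N}$ extends uniquely to an element of $\mathcal V(P_NW_2,I_NW_3)$. So the condition on $Q_{kl}(W)$ holds automatically. The last assertion is the definition of $\rho^N$. ∎

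## 4. Proofs of Theorems 1 and 2

The key point is that the first nonzero block of a solution of (5) is a level-zero Frenkel–Zhu homomorphism, whatever the level at which it occurs. We apply this both to solutions and to the obstructions to extending them.

**Lemma 4.1.** *Let $S$ be a set of pairs $(k,l)$ with $k\le a$ and $l\le b$. The space of $\varphi\in H_{a,b}(X,Z)$ with $\varphi_{kl}=0$ outside $S$ has dimension at most*
$$\sum_{(k,l)\in S}\dim\operatorname{FZ}(\operatorname{Gen}_lX,\operatorname{Sing}_kZ).$$

*Proof.* List the pairs in order of nondecreasing $k+l$. Suppose $\varphi$ vanishes at all pairs preceding $(k,l)$. For $n>0$, Lemma 3.1 gives
$$v[n]\varphi_{kl}(w)=\varphi_{k-n,l}(v[n][w]_{kl})=0,\qquad\varphi_{kl}(w)v[-n]=\varphi_{k,l-n}([w]_{kl}v[-n])=0.$$
Thus $\varphi_{kl}(w)$ maps $\operatorname{Gen}_lX$ to $\operatorname{Sing}_kZ$.

For $f\in\mathbb C[(z-1)^{-1}]$ we have $\deg f\le0\le\operatorname{ord}f$, so (5) reduces to
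$$\varphi_{kl}(v\langle f\rangle w)=f(\infty)\,v[0]\varphi_{kl}(w)-f(0)\,\varphi_{kl}(w)v[0].$$
The choices $f=z/(z-1)^2$, $z/(z-1)$ and $1/(z-1)$ show that $\varphi_{kl}\in\operatorname{FZ}(\operatorname{Gen}_lX,\operatorname{Sing}_kZ)$.

Vanishing on initial segments of the list therefore defines a descending filtration of the space in question. Its intersection is zero. Its quotient at $(k,l)$ embeds in $\operatorname{FZ}(\operatorname{Gen}_lX,\operatorname{Sing}_kZ)$, and is zero if $(k,l)\notin S$. ∎

**Lemma 4.2.** *Let $n\ge1$ and $a,b\in\mathbb N$.*

(i) *If $\operatorname{Sing}_nZ=0$, the restriction $H_{n,b}(X,Z)\to H_{n-1,b}(X,Z)$ is injective, with cokernel of dimension at most $\sum_{l\le b}\dim\operatorname{FZ}(\operatorname{Gen}_lX,\operatorname{Corel}_nZ)$.*

(ii) *If $\operatorname{Gen}_nX=0$, the restriction $H_{a,n}(X,Z)\to H_{a,n-1}(X,Z)$ is injective, with cokernel of dimension at most $\sum_{k\le a}\dim\operatorname{FZ}(\operatorname{Rel}_nX,\operatorname{Sing}_kZ)$.*

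*Proof.* (i) Let $C$ be the cokernel of $Z\to I_{n-1}Z$. By (8), the sequence
$$0\to\varepsilon_nZ\to\varepsilon_nI_{n-1}Z\to\varepsilon_nC\to0$$
is exact. Lemma 3.1 and (7) give an exact sequence
$$0\to H_{n,b}(X,Z)\to H_{n-1,b}(X,Z)\to H_{n,b}(X,C).$$
Now $C(k)=0$ for $k<n$, and $\operatorname{Sing}_nC=C(n)=\operatorname{Corel}_nZ$. Apply Lemma 4.1 to the last term.

(ii) Let $K$ be the kernel of $P_{n-1}X\to X$. By (8), the sequence
$$0\to\varepsilon_nK\to\varepsilon_nP_{n-1}X\to\varepsilon_nX\to0$$
is exact. Hence so is
$$0\to H_{a,n}(X,Z)\to H_{a,n-1}(X,Z)\to H_{a,n}(K,Z).$$
Here $K(l)=0$ for $l<n$, and $\operatorname{Gen}_nK=\operatorname{Rel}_nX$. Apply Lemma 4.1 again. ∎

**Proof of Theorem 2.** By Proposition 3.2, part (a) is Lemma 4.1 with $a=b=\infty$ and $S=\{(k,l):\max(k,l)>N\}$.

For (b), let $n>N$ and apply Lemma 4.2 to
$$H_{n,n}\to H_{n-1,n}\to H_{n-1,n-1}.$$
The composite is injective, and its codimension is at most the $n$-th summand in the theorem. Thus $\mathcal V=\varprojlim H_{n,n}$ is the intersection of a descending chain of subspaces of $H_{N,N}$. Adding the codimensions gives the bound. ∎

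**Proof of Theorem 1.** (a) Let $n>N$. By (9), the element $[\omega]-h_3-n$ is nilpotent on $\operatorname{Corel}_nW_3$. By non-resonance it is surjective on $E_3$. Hence
$$\operatorname{FZ}(\operatorname{Gen}W_2,\operatorname{Corel}_nW_3)=\operatorname{Hom}_{A(V)}(E_3,\operatorname{Corel}_nW_3)=0.$$
Likewise $[\omega]-h_2-n$ is locally nilpotent on $\operatorname{Rel}_nW_2$ and injective on $E_2$. Hence
$$\operatorname{FZ}(\operatorname{Rel}_nW_2,\operatorname{Sing}W_3)=\operatorname{Hom}_{A(V)}(\operatorname{Rel}_nW_2,E_2)=0.$$
Now apply Theorem 2(b).

(b) Let $T$ be a graded complement to $C_1(W_1)$ in $W_1$, so that $\dim T=d$. Take homogeneous $v,w$ with $\operatorname{wt}v>0$. Both Frenkel–Zhu products $v*w$ and $w*v$ equal $v_{-1}w$ plus terms whose weights are smaller by positive integers. The weight of $w$ is also smaller by a positive integer. Induction on weight gives
$$A(W_1)=A(V)\cdot T=T\cdot A(V).$$
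Consequently, for every $A(V)$-module $M$,
$$\dim A(W_1)\otimes_{A(V)}M\le d\dim M,\qquad\dim\operatorname{Hom}_{A(V)}(A(W_1),M)\le d\dim M.\tag{10}$$

The spaces $\operatorname{Gen}W_2$ and $\operatorname{Sing}W_3$ are finite-dimensional, the latter because $(\operatorname{Sing}_kW_3)^*=\operatorname{Gen}_kW_3'$. So $E_2$ and $E_3$ are finite-dimensional, only finitely many levels are resonant, and (a) applies.

(c) By (10), each space $\operatorname{FZ}(\operatorname{Gen}_lW_2,\operatorname{Sing}_kW_3)$ is finite-dimensional. Only finitely many of them are nonzero:

- If $W_2$ is finitely generated, then $l$ is bounded, and $h_3+k$ must be an eigenvalue of $[\omega]$ on the finite-dimensional space $E_3$.
- If $W_3'$ is finitely generated, then $k$ is bounded, and $h_2+l$ must be an eigenvalue of $[\omega]$ on the finite-dimensional space $E_2$.

By Lemma 4.1, every $H_{n,n}$ is finite-dimensional, and $H_{n+1,n+1}\to H_{n,n}$ is injective for large $n$. These maps are therefore eventually bijective, and hence so is $\rho^N$. ∎

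**Remark 4.3 (recovering Huang's theorem).** Assume Huang's hypotheses: $W_2=P_NW_2$, and $W_3'$ is a module with $W_3'=P_NW_3'$. For $n>N$ we have $P_{n-1}P_N=P_N$ and $I_{n-1}I_N=I_N$. So all four outer terms in (8) vanish for $n>N$, provided that $W_3=I_NW_3$. Dualizing the hypothesis gives $W_3''=I_NW_3''$, which settles the grading-restricted case.

In general, use the following fact. If $K_1\supset K_2\supset\cdots$ are complex vector spaces and every functional vanishes on some $K_m$, then some $K_m$ is zero. This holds because, given countably many nonzero vectors, some functional vanishes on none of them.

Taking $K_m=(\zeta-h_3)^mW_3(k)$ proves (J). Next let $a_1,a_2,\dots$ span $\varepsilon_N\mathsf Ue_k$, and let $K_m$ be the common kernel of $a_1,\dots,a_m$ on $W_3(k)$. Since $W_3'$ is generated in levels $\le N$, the fact applies and some $K_m$ is zero. Each $a_i$ maps $(I_NW_3)(k)\subset W_3(k)^{**}$ into $W_3$. As $(a_1,\dots,a_m)$ is injective on $W_3(k)$, it follows that $(I_NW_3)(k)=W_3(k)$.

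## 5. Proof of Theorem 3

Fix $\kappa\in\mathbb C\setminus\mathbb Q$. Let $V$ be the Virasoro vertex operator algebra of central charge $13-6\kappa-6\kappa^{-1}$, and put
$$h_{r,s}=\frac{(r\kappa-s)^2-(\kappa-1)^2}{4\kappa}\qquad(r,s\in\mathbb Z).$$
We use the following facts [IK, CJORY].

- The Verma module $M(h)$ is irreducible unless $h=h_{r,s}$ with $r,s\ge1$.
- In that case its maximal submodule is generated by a singular vector at level $rs$, and the irreducible quotient $L(h_{r,s})$ is $C_1$-cofinite.
- Verma modules are not $C_1$-cofinite.

Take $W_1=L(h_{2,1})$. Its null vector is given by $L(-1)^2-\kappa L(-2)$. By [FZ, L1], $A(M(h))=\mathbb C[x,y]$, where $x$ and $y$ are the left and right actions of $[\omega]$. With $e=x-y-h_{2,1}$, the null vector has class $e(e-1)-\kappa(y-e)$. Hence
$$A(W_1)=\mathbb C[x,y]/(p),\qquad p=(x-y)^2-\tfrac\kappa2(x+y)+\tfrac{\kappa^2}{16}-\tfrac{(\kappa-1)^2}4.$$
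The polynomial $p$ is symmetric, and
$$p(x,h_{r,s})=(x-h_{r-1,s})(x-h_{r+1,s}),\qquad h_{r-1,s}-h_{r+1,s}=s-r\kappa.$$

**(a)** Let $W_2=L(h_{1,s})$ and $W_3=M(h_{0,s})$. The latter is irreducible. The eigenvalues of $[\omega]$ on $E_3$ are $h_3$ and $h_3+\kappa-s$. Those on $E_2$ are $h_2$ and $h_2+s$. So $N_0=s$, and $\rho^N$ is an isomorphism for $N\ge s$.

Miyamoto [M] proved that the image of an intertwining operator between two $C_1$-cofinite modules is $C_1$-cofinite. Since $W_3$ is irreducible and not $C_1$-cofinite, $\mathcal V(W_2,W_3)=0$.

For $N<s$, the modules $W_2$ and $M(h_{1,s})$ agree in levels $\le N$. Both $M(h_{1,s})$ and $W_3'$ are Verma modules, so Theorem 2(b) and Remark 4.3 give
$$\mathcal H^N(W_2,W_3)=\mathcal H^N(M(h_{1,s}),W_3)\cong\mathcal H^0(M(h_{1,s}),W_3)=\mathbb C.$$
Thus $\rho^N$ is not surjective for $N<s$.

**(b)** Let $W_2=L(h_{r,s})$ and $W_3=L(h_{r+1,s})$ with $r,s\ge1$. The eigenvalues on $E_3$ are $h_3$ and $h_3+s-r\kappa$. Those on $E_2$ are $h_2$ and $h_2+(r+1)\kappa-s$. There is no resonance, so $N_0=0$ and the fusion rule is $1$. On the other hand, $W_3'\cong W_3$ is not universal for any $N<(r+1)s$.

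**(c)** Let $F$ be the rank one Heisenberg vertex operator algebra. For $i\ge1$ let $J_i$ be a Fock module of lowest weight $i$, and put $J=\bigoplus_iJ_i$. Let $V=F\oplus J$ be the square-zero extension, which is a vertex operator algebra [LL, §4.8]. Put
$$V^{(m)}=V/(J_1\oplus\dots\oplus J_m),\qquad W_1=\bigoplus_{m\ge0}(V^{(m)})',\qquad W_2=V/J,\qquad W_3=W_2'.$$
The natural maps $V^{(N)}\to W_2$ and $W_3\to(V^{(N)})'$ are bijective in levels $\le N$.

Let $\pi_N:W_1\to(V^{(N)})'$ be the projection. The formula
$$\mathcal Y_N(w,x)u=e^{xL(-1)}Y(u,-x)\pi_Nw$$
defines an element of $\mathcal V(V^{(N)},(V^{(N)})')$. Its truncation lies in $\mathcal H^N(W_2,W_3)$.

Suppose this truncation equals $\rho^N(\mathcal Y)$ for some $\mathcal Y\in\mathcal V(W_2,W_3)$. The module $V^{(N)}$ is generated at level zero, so Theorem 2(b) gives injectivity of $\rho^N$ for the pair $V^{(N)},(V^{(N)})'$. Hence $\mathcal Y_N$ factors through $\mathcal Y$ and takes values in $W_3$. But the coefficients of $\mathcal Y_N(w,x)\mathbf 1$ span $(V^{(N)})'\ne W_3$. This is a contradiction. ∎

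## 6. Huang's ideal

Two definitions of $Q^\infty(V)$ are in use. The one adopted in [H], and used above, has entries $Q_{kl}(V)$. The one in [H0, A] has entries
$$Q^{\rm gr}_{kl}=\{v:\ v[l-k]\Omega_l(M)\subset\Omega_{k-1}(M)\text{ for all modules }M\},$$
where $\Omega_j(M)=\{m:u[n]m=0\text{ for all }u\text{ and all }n>j\}$.

The two are identified in [H, Remark 3.4], but they can differ. For the rank one Heisenberg algebra with generator $\alpha$, Addabbo [A] exhibits an element of $Q^{\rm gr}_{nn}$, $n\ge1$, acting as $2n-2\sum_{j>0}\alpha(-j)\alpha(j)$. It does not kill level $n$ of the direct sum of Fock modules with lowest weights $0$ and $n$. We therefore describe both ideals.

Put $\Lambda=\{h\in\mathbb C:[\omega]-h\text{ is not invertible in }A(V)\}$, and define operators
$$T_{kl}=-k+\sum_{m=0}^k\binom{-l-1}{m}\operatorname{Res}_t\frac{(1+t)^{l+2}}{t^{l+m+1}}Y(\omega,t),\qquad\Delta_{kl}=L(-1)+L(0)+l-k.$$
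By (2), left and right multiplication by $\zeta$ on $B_{kl}$ are induced by $T_{kl}$ and $T_{kl}-\Delta_{kl}$.

**Theorem 4.** *Let $V$ be any vertex operator algebra.*

(a) $\displaystyle Q_{kl}(V)=\bigcap_{h\in\Lambda,\ r\ge1}\big(O_{kl}(V)+\Delta_{kl}V+(T_{kl}-h)^rV\big).$

(b) *$v\in Q^{\rm gr}_{kl}$ if and only if the entry of $[u]_{0k}\diamond[v]_{kl}$ lies in $Q_{0l}(V)$ for every $u\in V$.*

(c) *Suppose $[\omega]$ is algebraic in $A(V)$, as it is when $V$ is $C_2$-cofinite. Then for every module $W$, the space $W/Q_{kl}(W)$ is the sum of the joint generalized eigenspaces of $T_{kl}$ and $T_{kl}-\Delta_{kl}$ on $W/O_{kl}(W)$ with both eigenvalues in $\Lambda$.*

*Proof.* By Zhu's correspondence [Z, DLM], $\Lambda$ is the set of lowest weights of modules. For $h\in\Lambda$, let $M_h$ be a module generated by the lowest weight space $A(V)/([\omega]-h)$.

**(a)** We first show that $v\mapsto v_{kl}$ induces an isomorphism
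$$V/(O_{kl}(V)+\Delta_{kl}V)\cong\mathsf U_{kl};\tag{11}$$
compare [L3]. The maps $\varphi_{kl}(v)=v_{kl}$ satisfy (5), so they define a surjective bimodule map $B\to\mathsf U$, where now $W=V$. Since $\zeta$ is central in $\mathsf U$, this map factors through the bimodule
$$\bar B=B/\{\zeta b-b\zeta:b\in B\}.$$
The entries of $\bar B$ are the left sides of (11).

In $\bar B$ we have $[\mathbf 1]_{kl}=0$ for $k\ne l$, because $\Delta_{kl}\mathbf 1=(l-k)\mathbf 1$. Apply (2) with $w=\mathbf 1$. The choice $f=z^{l-k}$ gives $v_{kl}[\mathbf 1]_{ll}=[\mathbf 1]_{kk}v_{kl}$. The choice $f=1/(z-1)$, for which $f_n^\infty-f_n^0=1$ for all $n$, then gives $[v]_{kl}=v_{kl}[\mathbf 1]_{ll}$. This proves injectivity, and hence (11).

It remains to show that $v_{kl}$ kills level $l$ of every module if and only if $v_{kl}\in(\zeta-h)^r\mathsf U_{kl}$ for all $h\in\Lambda$ and all $r$. The condition is sufficient because each homogeneous vector is killed by such a power of $\zeta-h$. For necessity, apply $v_{kl}$ to the class of $e_l$, which has level $l$ in the module
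$$\big(\mathsf Ue_l/(\zeta-h)^r\mathsf Ue_l\big)\oplus M_h.$$

**(b)** Recall that $v[n]\Omega_j(M)\subset\Omega_{j-n}(M)$ for weak modules $M$ [DLM, H0]. So $v\in Q^{\rm gr}_{kl}$ if and only if $u[k]v[l-k]$ kills $\Omega_l(M)$ for all $u$ and all modules $M$.

The space $\bigoplus_j\Omega_j(M)$ is a graded module. Hence the homogeneous vectors of $\Omega_l(M)$ are exactly the images of $e_l$ under $V$-module maps
$$\mathsf Ue_l/(\zeta-h)^r\mathsf Ue_l\to M\qquad(h\in\mathbb C,\ r\ge1).$$
The condition on $v$ therefore says that $u_{0k}v_{kl}\in(\zeta-h)^r\mathsf U_{0l}$ for all $u$, $h$ and $r$. For $h\notin\Lambda$ this is automatic, because $\mathsf U_{0l}$ is an $A(V)$-module. Now use (a).

**(c)** Let $q$ be a nonzero polynomial with $q([\omega])=0$. For $m\in\Omega_j(M)$ we have
$$u[j]\,q(L(0)-j)m=q(L(0))\,u[j]m=0.$$
So $q(L(0)-j)$ maps $\Omega_j(M)$ into $\Omega_{j-1}(M)$. Taking $M=\mathsf Ue_k$ shows that each $\zeta e_k$ is algebraic. Thus $B$ is the direct sum of the joint generalized eigenspaces $B^{h,h'}$ of left and right multiplication by $\zeta$, and these are sub-bimodules.

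An intertwining operator whose source and target have lowest weights $h'$ and $h$ kills every summand except possibly $B^{h,h'}$. Conversely, let $h,h'\in\Lambda$. Let $X$ be the generalized $h'$-eigenspace of $\zeta$ on $\mathsf Ue_l$, and let $Z=B^{h,h'}e_l$. Multiplication followed by projection is a module map $B\otimes_{\mathsf U}X\to Z$.

By Lemma 3.1 and (6), this map gives an element $\mathcal Y\in\mathcal V(X\oplus M_{h'},Z\oplus M_h)$. For $b\in B^{h,h'}_{kl}$, the operator $\varphi^{\mathcal Y}_{kl}(b)$ sends the component of $e_l$ in $X$ to $b$. So $\varphi^{\mathcal Y}_{kl}$ is injective on $B^{h,h'}_{kl}$. Hence $Q_{kl}(W)/O_{kl}(W)$ is exactly the sum of the $B^{h,h'}_{kl}$ with $(h,h')\notin\Lambda^2$. ∎
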